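\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ht}{ht}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\SDB}{\mathrm{SDB}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
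\newcommand{\ff}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Local cohomology and canonical modules of residual intersections]{Local cohomology and canonical modules of residual intersections: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 13C40, 13H10; Secondary 13D02, 13D45}
\keywords{Residual intersection, canonical module, Koszul boundaries, symmetric powers, Artin--Nagata property}

\begin{abstract}
Hassanzadeh and Na\'eliton described the canonical module and the symmetric powers attached to an arithmetic residual intersection $J=\fa:I$ of a strongly Cohen--Macaulay ideal. We replace their hypotheses by necessary and sufficient ones. Let $I$ be an ideal of height $g\geq1$ in a Gorenstein local ring of dimension $d$, having $n$-residual intersections for $g\leq n\leq s$. All of these are Cohen--Macaulay with canonical module $\Sym^{n-g+1}(I/\fa)$ if and only if $\depth\Sym^j(I)\geq d-g-j+2$ for $1\leq j\leq s-g+1$. The proof rests on formulas for the local cohomology and the canonical module of $R/J$. They hold over Cohen--Macaulay rings whenever $\fa$ has sliding depth, and they need no bound on local numbers of generators. They also characterize the Artin--Nagata property, give the converse of a theorem of Ulrich, and determine the canonical module of every residual intersection of an ideal with sliding depth, where the conjectured formula is false.
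\end{abstract}
\maketitle

\section{Introduction}

Linkage in a Gorenstein ring is governed by exact statements. A link of an unmixed ideal $I$ is Cohen--Macaulay precisely when $I$ is, and its local cohomology below the top degree is determined by $I$ \cite{Sch}. For residual intersections, the generalization of linkage due to Artin and Nagata \cite{AN}, most known results give sufficient conditions only. The aim of this paper is to find the exact ones.

Let $(R,\fm)$ be a Cohen--Macaulay (CM) local ring of dimension $d$, let $I=(\ff)=(f_1,\dots,f_r)$ be a proper ideal of height $g\geq1$, and let $s\geq g$. We write $Z_i$, $B_i$ and $H_i$ for the Koszul cycles, boundaries and homology of $\ff$, and $\mu$ for the minimal number of generators.
\begin{itemize}
\item An \emph{$s$-residual intersection} of $I$ is a proper ideal $J=\fa:I$ of height at least $s$, where $\fa\subset I$ is generated by $s$ elements. It is \emph{arithmetic} if $I/\fa$ is cyclic at the primes of height $s$.
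\item $I$ satisfies $G_s$ if $\mu(I_\fp)\leq\Ht\fp$ for all primes $\fp\supseteq I$ of height less than $s$. It satisfies $G_s^-$ if $\mu(I_\fp)\leq\Ht\fp+1$ for these primes.
\item $I$ satisfies $\SD_k$ if $\depth H_i\geq\min\{d-g,\,d-r+i+k\}$ for all $i$. \emph{Sliding depth} is $\SD=\SD_0$. If $\SD_k$ holds for all $k$, then $I$ is \emph{strongly Cohen--Macaulay} (SCM).
\end{itemize}

The main theorem of Hassanzadeh and Na\'eliton \cite{HN} concerns SCM ideals. It says that $J$ is unmixed of height $s$, that $\depth R/\fa=d-s$, that $\Sym^k(I/\fa)$ is CM for $1\leq k\leq s-g+2$, and that
\begin{equation}\label{expected}
\omega_{R/J}\simeq\Sym^{s-g+1}(I/\fa)
\end{equation}
if $R$ is Gorenstein and $J$ is arithmetic. They also record the conjecture that \eqref{expected} holds for every residual intersection of an ideal with sliding depth in a Gorenstein ring.

The strongest published results that we know of follow two lines. Without $G_s$, Chardin, Na\'eliton and Tran \cite{CNT} proved that $R/J$ is CM under $\SD_1$ and that \eqref{expected} holds under $\SD_2$. Bou\c{c}a and Hassanzadeh \cite{BoH} found generators of $J$ under $\SD_1$. With $G_s$, the work of Huneke \cite{Hu}, Herzog, Vasconcelos and Villarreal \cite{HVV}, and Huneke and Ulrich \cite{HU} led to the following theorem of Ulrich \cite[Theorem 2.9]{U}: if $R$ is Gorenstein and $\depth R/I^j\geq d-g-j+1$ for $1\leq j\leq s-g+1$, then $R/J$ is CM and $\omega_{R/J}\simeq I^{s-g+1}/\fa I^{s-g}$. See \cite{CEU,EU} for further developments. The closest precedent for our converse statements is \cite{HVV}, where sliding depth is characterized through residual intersections for ideals satisfying $G_s$ for all $s$.

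Our first result, Theorem \ref{tmain}, makes no assumption on local numbers of generators.

\smallskip
{\it Let $J=\fa:I$ be an $s$-residual intersection. The ideal $\fa$ has sliding depth if and only if $\depth B_{r-1-n}\geq d-n$ for $g\leq n<s$. In this case:
\begin{enumerate}[(1)]
\item $J$ is unmixed of height $s$, $\mu(\fa)=s$, and $\depth R/\fa=d-s$;
\item $H^j_\fm(R/J)\simeq H^j_\fm(B_{r-1-s})$ for all $j<d-s$;
\item if $R$ has a canonical module, then $\omega_{R/J}$ is the component of degree $s$ of $\Omega\otimes_{\Sym(I)}\Sym(I/\fa)$, where $\Omega$ is a graded $\Sym(I)$-module constructed from $\ff$ alone.
\end{enumerate}}
\smallskip

By (2), the local cohomology of $R/J$ below the top degree does not depend on $\fa$, and $R/J$ is CM if and only if $\depth B_{r-1-s}\geq d-s$. All these depth inequalities hold when $I$ has sliding depth. Thus (3) gives the canonical module throughout the setting of the conjecture. Our second result, contained in Theorem \ref{tiff} and Corollary \ref{csym}, decides when this module is the expected one.

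\smallskip
{\it Suppose that $R$ is Gorenstein and that $I$ has an $n$-residual intersection for each $g\leq n\leq s$. The following are equivalent:
\begin{enumerate}[(i)]
\item for $g\leq n\leq s$ and every $n$-residual intersection $J=\fa:I$, the ring $R/J$ is CM with canonical module $\Sym^{n-g+1}(I/\fa)$;
\item $\depth\Sym^j(I)\geq d-g-j+2$ for $1\leq j\leq s-g+1$;
\item $\depth B_{r-1-n}\geq\min\{d-n+2,\,d-g+1\}$ for $g\leq n\leq s$.
\end{enumerate}
If they hold and $J=\fa:I$ is an $s$-residual intersection, then $\Sym^k(I/\fa)$ is CM for $1\leq k\leq s-g+1$. It is CM for $k=s-g+2$ if and only if the inequality in {\rm(ii)} also holds for $j=s-g+2$.}
\smallskip

The implication (iii)$\Rightarrow$(i) does not need the existence assumption. For instance, over a Gorenstein ring \eqref{expected} holds as soon as $H_0,\dots,H_{s-g}$ are CM. The proof of the equivalence also shows that the depth conditions in Ulrich's theorem are necessary. Example \ref{epoints} shows that \eqref{expected} can fail under $\SD_1$, so the conjecture is false as stated.

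Section \ref{scomplex} constructs complexes out of Koszul boundaries and proves their acyclicity. They are modelled on the residual approximation complexes of \cite{Ha,HN}. Section \ref{scan} introduces $\Omega$ and proves the first result. Section \ref{sexp} compares $\Omega$ with the symmetric, ordinary and symbolic powers of $I$. Section \ref{ssym} treats the remaining symmetric powers of $I/\fa$.

\section{Complexes of Koszul Boundaries}\label{scomplex}

We keep $R$, $d$, $I$, $\ff$, $r$ and $g$ as in the introduction. The zero module has infinite depth. Two standard facts about a finitely generated $R$-module $N$ will be used freely \cite{BH}. If $\depth N\geq d-c$, then $\depth N_\fp\geq\Ht\fp-c$ for every prime $\fp$. If $R$ has a canonical module $\omega$, then $\depth N\geq d-c$ if and only if $\Ext^i_R(N,\omega)=0$ for all $i>c$.

\subsection{Sliding depth on boundaries}

Let $F$ be a free module with basis $T_1,\dots,T_r$, mapped onto $I$ by $T_i\mapsto f_i$, and let $S=\Sym(F)$. Let $\Lambda=\bigwedge F^*$, let $e_1,\dots,e_r$ be the dual basis of $F^*$, and put $\varphi=\sum f_ie_i$. Multiplication by $\varphi$ makes $\Lambda$ the cohomological Koszul complex, with cohomology $H^n(\ff)\simeq H_{r-n}$. Its cocycles form a homogeneous two-sided ideal $Z$ containing $\varphi$. Set
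$$Q=Q(\ff)=\Lambda/Z,\qquad\text{so that}\qquad Q^n\simeq\varphi\Lambda^n\simeq B_{r-1-n}.$$
We have $Q^0=R$, and $Q^n=0$ for $n\geq r$. Since $Q^n$ embeds in a free module,
\begin{equation}\label{torsionless}
\depth Q^n_\fp\geq1\quad\text{whenever }\Ht\fp\geq1.
\end{equation}

\begin{Definition}\label{dsdb}
Let $k\geq0$. We say that $I$ satisfies $\SDB_k(m)$ if
$$\depth Q^n\geq\min\{d-n+k,\,d-g+1\}\quad\text{for }g\leq n\leq m.$$
We write $\SDB(m)$ for $\SDB_0(m)$.
\end{Definition}

For $n<g$, the complex $0\to\Lambda^0\to\dots\to\Lambda^n$ is a free resolution of $Q^n$. Hence $\SDB(m)$ says that $\depth Q^n\geq d-n$ for all $n\leq m$. In the language of \cite{HN}, this is $\mathrm{SDC}_1$ at level $m-g$. Adjoining a zero generator replaces $Q^n$ by $Q^n\oplus Q^{n-1}$, so the conditions do not depend on the choice of $\ff$.

\begin{Proposition}\label{psdb}
\begin{enumerate}[(1)]
\item $\SD_k$ implies $\SDB_k(m)$ for all $m$. Conversely, if $\SDB(m)$ holds for all $m$, then $I$ satisfies $\SD$.
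\item If $R$ is Gorenstein and $\depth H_i\geq d-g$ for $0\leq i\leq m-g$, then $I$ satisfies $\SDB_k(m)$ for all $k$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Put $P^n=\Lambda^n/\varphi\Lambda^{n-1}$. Both statements follow by chasing depths in
$$0\to H^n(\ff)\to P^n\to Q^n\to0,\qquad 0\to Q^{n-1}\to\Lambda^n\to P^n\to0.$$
For the first, use descending induction on $n$, starting from $Q^r=0$.

(2) Let $g\leq n\leq m$ and $t=n-g$, and let $K_\bullet$ be the homological Koszul complex. By hypothesis, $\RHom(\tau_{\leq t}K_\bullet,R)$ has cohomology only in degrees at most $n$. Every $H_i$ has grade at least $g$, so $\RHom(\tau_{>t}K_\bullet,R)$ has cohomology only in degrees greater than $n$. The latter complex is therefore the truncation $\tau^{>n}$ of $(\Lambda,\varphi)$. It is represented by
$$Y:\quad0\to Q^n\to\Lambda^{n+1}\to\dots\to\Lambda^r\to0,$$
with $Q^n$ in degree $n$. By biduality, $\Ext^{-q}(Y,R)=0$ for $q\leq t$. For $q<n$ the free terms of $Y$ do not contribute, and $\Ext^{-q}(Y,R)\simeq\Ext^{n-q}(Q^n,R)$. As $t<n$, we obtain $\Ext^i(Q^n,R)=0$ for $i\geq g$. Thus $\depth Q^n\geq d-g+1$.
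\end{proof}

\subsection{The complexes $\cC_n$}

For the rest of this section $s\geq0$ is arbitrary, $\fa=(\ba)=(a_1,\dots,a_s)\subseteq I$, and $J=\fa:I$. Choose preimages $\gamma_1,\dots,\gamma_s\in F=S_1$ of $a_1,\dots,a_s$. They define a map $G=R^s\to F$, and so a homomorphism of algebras $\psi:\Lambda\to\Lambda'=\bigwedge G^*$. Multiplication by $\alpha=\psi(\varphi)$ is the Koszul differential of $\ba$. Put
$$M=\Lambda'\otimes_\Lambda Q=\Lambda'/\psi(Z)\Lambda'.$$
Since $\alpha\psi(Z)=0$, there is a natural surjection $M\to Q(\ba)$. In degree $s$ we have $M^s=R/K$ for an ideal $K$. Up to the self-duality of the Koszul complex, this is the definition of the Koszul--Fitting ideal in \cite{BoH}, where that ideal is identified with the disguised residual intersection of \cite{HN}.

Let $D=\bigoplus_{i\geq0}D_i$ with $D_i=\Hom_R(S_i,R)$. It is an $S$-module with $T_lD_i\subseteq D_{i-1}$. In the skew tensor product $E=Q\otimes_R\Lambda'$, put $u_l=e_l\otimes1-1\otimes\psi(e_l)$. Define
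$$\cC_n(\ba):\quad0\to E^0\otimes D_n\to E^1\otimes D_{n-1}\to\dots\to E^n\otimes D_0\to0,$$
in cohomological degrees $0,\dots,n$, with differential left multiplication by $\sum u_l\otimes T_l$. Its top cohomology is $M^n$. We call it \emph{acyclic} if it has no other cohomology. For the empty sequence $\ba$ we obtain
$$\cA_n:\quad0\to Q^0\otimes D_n\to Q^1\otimes D_{n-1}\to\dots\to Q^n\otimes D_0\to0.$$
We set $\cA_n=0$ for $n<0$.

\begin{Lemma}\label{llocal}
Let $\fp$ be a prime ideal.
\begin{enumerate}[(1)]
\item If $\fa_\fp=I_\fp$, then $\cC_n(\ba)_\fp$ is acyclic and $M^n_\fp\to Q^n(\ba)_\fp$ is bijective for all $n$.
\item $H^j(\cA_n)_\fp=0$ if $j\geq\mu(I_\fp)$ or $j\geq n\geq1$.
\item $K\subseteq J$ and $V(K)=V(J)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The algebra $\Lambda\otimes\Lambda'$ is the exterior algebra over $\Lambda'$ on $u_1,\dots,u_r$. The Cartan complex $\bigwedge(u_1,\dots,u_r)\otimes D$ is the graded dual of the Koszul complex of $T_1,\dots,T_r$ on $S$, so it is split exact in positive internal degrees. Hence $\Lambda\otimes\Lambda'\otimes D$ is a resolution of $\Lambda'$ by free right $\Lambda$-modules. Tensoring it with $Q$ gives
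$$H^{n-i}(\cC_n(\ba))\simeq\Tor^\Lambda_i(\Lambda',Q)_n.$$

Localize at $\fp$. There is a direct summand $F_0$ of $F$ that maps to zero in $I$ and such that $F/F_0$ has rank $\mu(I)$. The subalgebra $\bar\Lambda=\bigwedge(F/F_0)^*$ contains $\varphi$ and is the Koszul complex of a minimal generating set of $I$. Let $\bar Z$ be its ideal of cocycles and $\bar Q=\bar\Lambda/\bar Z$. Since $\Lambda$ is free over $\bar\Lambda$, we have $Z=\bar Z\Lambda$. Therefore
\begin{equation}\label{minimal}
Q=\Lambda\otimes_{\bar\Lambda}\bar Q\qquad\text{and}\qquad\Tor^\Lambda(\Lambda',Q)=\Tor^{\bar\Lambda}(\Lambda',\bar Q).
\end{equation}

(1) If $\fa=I$, then $G\to F/F_0$ is onto by Nakayama's lemma, so $\Lambda'$ is free over $\bar\Lambda$. The higher $\Tor$ modules vanish, and $\psi(\bar Z)\Lambda'$ is the whole annihilator of $\alpha$.

(2) By \eqref{minimal}, the cohomology of $\cA_n$ may be computed from a minimal generating set, and $\bar Q^j=0$ for $j\geq\mu(I)$. Also $H^n(\cA_n)=(R\otimes_\Lambda Q)_n=0$ for $n\geq1$.

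(3) Let $\iota_l$ denote contraction with $T_l$. For $z\in Z$ we have $0=\iota_l(\varphi z)=f_lz-\varphi\iota_l(z)$. Thus $I\psi(Z)\Lambda'\subseteq\alpha\Lambda'$, which in degree $s$ reads $IK\subseteq\fa$. If $\fp\not\supseteq J$, then $(R/K)_\fp=Q^s(\ba)_\fp=0$ by (1).
\end{proof}

\subsection{Acyclicity}

As in \cite{Ha,HN}, we use the acyclicity lemma of Peskine and Szpiro \cite{PS}. The following form is convenient.

\begin{Lemma}\label{lacyclic}
Let $L_\bullet$ be a bounded complex of finitely generated modules in homological degrees $i\geq0$, with $\depth L_i\geq d-n+i$ for $i\geq1$. Suppose that $L_\bullet$ is acyclic at every prime of height less than $n$. Then $L_\bullet$ is acyclic, and $H^j_\fm(L_0)\simeq H^j_\fm(H_0(L_\bullet))$ for $j<d-n$.
\end{Lemma}

\begin{proof}
A minimal prime $\fp$ of the support of $\bigoplus_{i>0}H_i(L_\bullet)$ would have height at least $n$. Then $\depth(L_i)_\fp\geq i$ for all $i$, contrary to the acyclicity lemma. So $L_\bullet$ is acyclic. It follows that the image of $L_1\to L_0$ has depth at least $d-n+1$, which gives the isomorphisms.
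\end{proof}

\begin{Proposition}\label{pacyclic}
Suppose that $\Ht J\geq s$, that $0\leq n\leq s$, and that $I$ satisfies $\SDB(n-1)$. Then:
\begin{enumerate}[(1)]
\item $\cC_n(\ba)$ is acyclic, and $H^j_\fm(M^n)\simeq H^j_\fm(Q^n)$ for $j<d-n$;
\item every associated prime of $M^n$ has height at most $n$;
\item $M^n=Q^n(\ba)$ if $n<s$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $L_i=E^{n-i}\otimes D_i$. For $i\geq1$ this is a direct sum of modules $Q^j$ with $j\leq n-i$, so it has depth at least $d-n+i$. The module $L_0$ is the direct sum of $Q^n$ and a module of depth at least $d-n+1$. Now (1) follows from Lemmas \ref{llocal}(1) and \ref{lacyclic}.

The hypotheses of Lemma \ref{lacyclic} localize. So for $\Ht\fp>n$ we get $H^0_{\fp R_\fp}(M^n_\fp)\simeq H^0_{\fp R_\fp}(Q^n_\fp)$, which is zero by \eqref{torsionless}. This proves (2).

The kernel of $M^n\to Q^n(\ba)$ is supported in $V(J)$ by Lemma \ref{llocal}(1). If $n<s$, it has no associated prime by (2). This proves (3).
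\end{proof}

\section{Local Cohomology and the Canonical Module}\label{scan}

Suppose that $R$ has a canonical module $\omega$. We define, as hyper-Ext modules,
$$\Omega^q_n=\Ext^q_R(\cA_n,\omega),\qquad\Omega^q=\bigoplus_{n\geq0}\Omega^q_n,\qquad\Omega=\Omega^0.$$
The action of $S$ on $D$ gives commuting chain maps $T_l:\cA_{n+1}\to\cA_n$. So each $\Omega^q$ is a graded $S$-module.

In fact $\Omega^q$ is a module over $\Sym(I)$. To see this, let $\ell\in F$ map to zero in $I$. Contraction $\iota_\ell$ anticommutes with multiplication by $\varphi$, so it preserves $Z$ and acts on $Q$. The anticommutator of $\iota_\ell\otimes1$ with the differential $\sum e_l\otimes T_l$ is $1\otimes\ell$. Hence $\ell:\cA_{n+1}\to\cA_n$ is homotopic to zero. In particular, $\Omega/\gamma\Omega=\Omega\otimes_{\Sym(I)}\Sym(I/\fa)$, where $\gamma=(\gamma_1,\dots,\gamma_s)$.

The term of $\cA_n$ in degree $j$ is a sum of copies of $Q^j$. Therefore
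\begin{equation}\label{positive}
\SDB(m)\ \Longrightarrow\ \Omega^q_n=0\quad\text{for all }q>0\text{ and }n\leq m.
\end{equation}

\begin{Lemma}\label{lspectral}
Suppose that $I$ satisfies $\SDB(n-1)$ and that $\cC_n(\ba)$ is acyclic. Then
$$\Ext^n_R(M^n,\omega)\simeq\Omega_n/\gamma\Omega_{n-1},\qquad\Ext^{n+q}_R(M^n,\omega)\simeq\Omega^q_n\quad(q>0),$$
and there is an exact sequence
$$\Omega^{-1}_n\to\Ext^{n-1}_R(M^n,\omega)\to H_1(\gamma;\Omega)_n\to0.$$
In particular, under $\SDB(n-1)$ these statements hold with $Q^n$ in place of $M^n$ and $T=(T_1,\dots,T_r)$ in place of $\gamma$.
\end{Lemma}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_s$ be the standard basis of $G^*$. Then $\sum\psi(e_l)\otimes T_l=\sum\varepsilon_j\otimes\gamma_j$. So $\cC_n(\ba)$ is the total complex of
\begin{equation}\label{double}
0\to\cA_n\to\cA_{n-1}\otimes G^*\to\dots\to\cA_0\otimes{\textstyle\bigwedge^n}G^*\to0,
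\end{equation}
whose maps are, up to sign, the Koszul differentials of $\gamma$. By acyclicity, $\cC_n(\ba)\simeq M^n[-n]$. Mapping \eqref{double} into an injective resolution of $\omega$ gives a spectral sequence
$${}^2\mathrm{E}^{-p,q}=H_p(\gamma;\Omega^q)_n\ \Longrightarrow\ \Ext^{n+q-p}_R(M^n,\omega).$$
Its differential on page $\rho$ goes from $(-p,q)$ to $(-p+\rho,\,q-\rho+1)$. By \eqref{positive}, the terms with $p>0$ and $q>0$ vanish. Hence no nonzero differential with $\rho\geq2$ enters or leaves $(-1,0)$, or $(0,q)$ with $q\geq0$. In total degree $q\geq0$ the only term is $(0,q)$. In total degree $-1$ the only terms are $(0,-1)$ and $(-1,0)$. This proves the first assertions.

For the last one, take $\ba=\ff$ and $\gamma=T$, and apply Lemma \ref{llocal}(1).
\end{proof}

We can now prove the first result of the introduction. The idea of deducing $K=J$ from the fact that $J$ annihilates $\omega_{R/K}$ is taken from \cite{CNT}.

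\begin{Theorem}\label{tmain}
Let $R$ be a CM local ring and let $J=\fa:I$ be an $s$-residual intersection. Then $\fa$ has sliding depth if and only if $I$ satisfies $\SDB(s-1)$. In this case:
\begin{enumerate}[(1)]
\item $J=K$ is unmixed of height $s$, $\mu(\fa)=s$, and $\depth R/\fa=d-s$;
\item $H^j_\fm(R/J)\simeq H^j_\fm(B_{r-1-s})$ for $j<d-s$, and hence
$$\depth R/J=\min\{d-s,\ \depth B_{r-1-s}\};$$
\item if $R$ has a canonical module, then $\omega_{R/J}\simeq\Omega_s/\gamma\Omega_{s-1}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $n<s$ and assume $\SDB(n-1)$. By Proposition \ref{pacyclic}, $\depth Q^n\geq d-n$ if and only if $\depth Q^n(\ba)\geq d-n$. By induction on $n$, it follows that $\SDB(s-1)$ holds for $I$ if and only if it holds for $\fa$, which also has height $g$. Since $Q^n(\ba)=0$ for $n\geq s$, the equivalence follows from Proposition \ref{psdb}(1). From now on assume $\SDB(s-1)$.

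By Lemma \ref{llocal}(3) and Proposition \ref{pacyclic}(2), $K$ is contained in $J$ and is unmixed of height $s$. To prove that $K=J$ we may complete $R$, and so assume that $\omega$ exists. Lemma \ref{lspectral} gives
\begin{equation}\label{two}
\Ext^s_R(R/K,\omega)\simeq\Omega_s/\gamma\Omega_{s-1},\qquad\Ext^s_R(Q^s,\omega)\simeq\Omega_s/S_1\Omega_{s-1}.
\end{equation}
Let $\fp$ be an associated prime of $R/K$. It has height $s$, so the second module in \eqref{two} vanishes at $\fp$ by \eqref{torsionless}. On the other hand $JS_1\Omega_{s-1}\subseteq\gamma\Omega_{s-1}$, because $JI\subseteq\fa$ and $\Omega$ is a $\Sym(I)$-module. Hence $J$ annihilates $\Ext^s_R(R/K,\omega)_\fp$. This module is the Matlis dual of $(R/K)_\fp$, so $J_\fp=K_\fp$. As $\fp$ was an arbitrary associated prime, $J=K$.

Now (2) is Proposition \ref{pacyclic}(1) for $n=s$, and (3) is the first isomorphism in \eqref{two}.

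Suppose that $\fa$ could be generated by $s-1$ elements. The module $M^{s-1}$ formed from them would have support $V(J)$ by Lemma \ref{llocal}(3), and associated primes of height at most $s-1$ by Proposition \ref{pacyclic}(2). This is impossible, so $\mu(\fa)=s$.

Finally, $\fa\simeq Q^{s-1}(\ba)$ has depth at least $d-s+1$, so $\depth R/\fa\geq d-s$. A minimal prime of $J$ has height $s$ and is associated to $I/\fa\subseteq R/\fa$. Thus equality holds.
\end{proof}

Theorem 5.4 of \cite{HN} obtains sliding depth for $\fa$ when $I$ has sliding depth and $\depth R/I\geq d-s$. The first assertion above gives the exact condition. Note also that, by (3), the number of generators of $\omega_{R/J}$ depends only on $I$, $s$ and the image of $\fa$ in $I/\fm I$.

Recall that $I$ has the \emph{Artin--Nagata property} $AN_s$ if $R/J$ is CM for every $n$-residual intersection $J$ of $I$ with $g\leq n\leq s$ \cite{U}.

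\begin{Corollary}\label{can}
The condition $\SDB(s)$ implies $AN_s$. Conversely, suppose that for each $g\leq n\leq s$ there is at least one $n$-residual intersection $J$ of $I$ with $R/J$ CM. Then $I$ satisfies $\SDB(s)$, and hence $AN_s$.
\end{Corollary}

\begin{proof}
Under $\SDB(n-1)$, Theorem \ref{tmain} shows that an $n$-residual intersection is CM if and only if $\depth Q^n\geq d-n$. Use induction on $n$, starting from the empty condition $\SDB(g-1)$.
\end{proof}

The next example shows how one residual intersection determines the local cohomology of all the others. The one after it shows that $\SDB(s-1)$ cannot be lowered to $\SDB(s-2)$ in Theorem \ref{tmain}.

\begin{Example}
Let $R$ be the power series ring over a field $\Bbbk$ in the entries of a generic $2\times4$ matrix with columns $c_1,\dots,c_4$. Let $I$ be generated by the maximal minors $p_{ij}$. This ideal is known to have residual intersections that are not CM; see \cite{Hu,EHU}. Since $R/I$ is CM and $g=3$, Proposition \ref{psdb}(2) gives $\SDB(3)$.

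Take $\fa=(p_{12},p_{13},p_{24},p_{34})$. Let $P$ be the ideal of entries of $c_2,c_3$, and let $P'$ be that of $c_1,c_4$. Both are primes containing $\fa$, and the relations $p_{jl}c_i-p_{il}c_j+p_{ij}c_l=0$ give $\fa:p_{14}=P$ and $\fa:p_{23}=P'$. So $\fa:I=P\cap P'$ is a $4$-residual intersection, and $P+P'=\fm$. By Theorem \ref{tmain}(2), \emph{every} $4$-residual intersection $J$ of $I$ has $H^1_\fm(R/J)\simeq\Bbbk$ and $H^j_\fm(R/J)=0$ for $j=0,2,3$.
\end{Example}

\begin{Example}
In $\Bbbk[[x_1,x_2,y_1,y_2]]$, let $I=(x_1,x_2)\cap(y_1,y_2)$ and $\fa=(x_1y_1,\,x_2y_2,\,x_1y_2+x_2y_1)$. Here $g=2$, so $\SDB(1)$ holds. But $\fa:I=\fm$ is a $3$-residual intersection of height $4$, and $H^0_\fm(R/\fm)\neq0=H^0_\fm(Q^3)$.
\end{Example}

\section{The Expected Canonical Module}\label{sexp}

In this section $R$ has a canonical module $\omega$. Regard the module of Koszul cycles $Z_1(\ff;\omega)$ as a submodule of $S_1\otimes\omega$. As in \cite{CNT}, consider the graded $\Sym(I)$-module
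$$\Sigma=(S\otimes_R\omega)/S\cdot Z_1(\ff;\omega).$$
Thus $\Sigma_0=\omega$ and $\Sigma_1=I\omega$. If $R$ is Gorenstein, then $\Sigma=\Sym(I)$ and $\Sigma/\gamma\Sigma=\Sym(I/\fa)$. To compare $\Sigma$ with $\Omega$ we need the first components of $\Omega$.

\begin{Lemma}\label{leta}
There are maps $\eta_n:\Omega_n\to\omega$ for $n\geq0$, satisfying $\eta_{n+1}(T_lx)=f_l\eta_n(x)$, with the following properties.
\begin{enumerate}[(1)]
\item $\eta_n$ is bijective for $n<g$ and injective for $n=g$.
\item If $I$ satisfies $G_s$ and $1\leq n\leq s$, then $\eta_n$ is injective. Moreover, every associated prime $\fp$ of $\coker\eta_n$ contains $I$ and has $\Ht\fp\leq\min\{n,\mu(I_\fp)\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $v_n\in D_n$ be evaluation of forms of degree $n$ at $\ff$. Then $T_lv_{n+1}=f_lv_n$. Since $\varphi=0$ in $Q$, the element $1\otimes v_n$ is a cocycle of $\cA_n$. It spans a subcomplex isomorphic to $R$, because $g\geq1$. Let $\cN_n$ be the quotient complex. We define $\eta_n$ by the resulting exact sequence
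\begin{equation}\label{eta}
\Ext^0_R(\cN_n,\omega)\to\Omega_n\xrightarrow{\ \eta_n\ }\omega\to\Ext^1_R(\cN_n,\omega).
\end{equation}

(1) Form $\cC_n(\ff)$ with $\gamma=T$. Its only cohomology is $Q^n$, in degree $n$. The elements $(1\otimes y)\otimes v_{n-p}$ with $y\in\Lambda^p$ form a subcomplex $U$. This is the complex $0\to\Lambda^0\to\dots\to\Lambda^n\to0$ with differential $-\varphi$, and $H^n(U)\to Q^n$ is the natural projection. Hence $H^{j-1}(\cC_n(\ff)/U)$ is $H^j(\ff)$ for $j\leq n$, and is zero for $j>n$.

By \eqref{double}, the complex $\cC_n(\ff)/U$ maps onto $\cN_n$, and the kernel is filtered by sums of shifts of $\cN_0,\dots,\cN_{n-1}$. Induction on $n$ now shows that $\cN_n$ is exact for $n<g$, and that $\cN_g\simeq H^g(\ff)[1-g]$. Since $\Ext^{g-1}_R(H^g(\ff),\omega)=0$, assertion (1) follows from \eqref{eta}. The same induction shows that every $\cN_n$ is exact at the primes not containing $I$.

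(2) Let $\fp\in\Supp H^j(\cN_n)$, so that $\fp\supseteq I$. For $j\geq1$ we have $H^j(\cN_n)=H^j(\cA_n)$. So Lemma \ref{llocal}(2) gives $j<n$ and $j<\mu(I_\fp)$, and these inequalities are trivial for $j=0$. By $G_s$ it follows that $\Ht\fp\geq j+1$. Thus $\Ext^i_R(H^j(\cN_n),\omega)=0$ for $i\leq j$.

The hyper-Ext spectral sequence now shows that $\Ext^0_R(\cN_n,\omega)=0$. It also shows that $\Ext^1_R(\cN_n,\omega)$ has a filtration whose factors are submodules of the modules $\Ext^{j+1}_R(H^j(\cN_n),\omega)$. An associated prime of such a module lies in $\Supp H^j(\cN_n)$ and has height $j+1$. In view of \eqref{eta}, this proves (2).
\end{proof}

Identify $\Omega_{g-1}$ with $\omega$ by means of $\eta_{g-1}$. As $\eta_g$ is injective, the multiplication map $S\otimes\omega\to\Omega$ kills $Z_1(\ff;\omega)$. It therefore induces an $S$-linear map $\Sigma\to\Omega$ with components
$$\theta_n:\Sigma_{n-g+1}\to\Omega_n\qquad(n\geq g-1).$$
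The map $\theta_{g-1}$ is bijective, $\theta_g$ is injective, and the image of $\eta_n\theta_n$ is $I^{n-g+1}\omega$. For $n\geq g$ we have
\begin{align}
\coker\theta_n&=\Omega_n/S_1\Omega_{n-1}&&\text{if $\theta_{n-1}$ is onto},\label{cok}\\
\Ker\theta_n&\simeq H_1(T;\Omega)_n&&\text{if $n>g$ and $\theta_{n-1}$, $\theta_{n-2}$ are bijective}.\label{ker}
\end{align}
The first formula holds because $\Sigma$ is generated in degree $0$. For the second, note that the relations of $\Sigma$ are generated in degree $1$. So the Koszul sequence $\bigwedge^2F\otimes\Sigma_{j-2}\to F\otimes\Sigma_{j-1}\to\Sigma_j\to0$ is exact for $j\geq2$, and we compare it with the corresponding sequence for $\Omega$.

\begin{Proposition}\label{ptheta}
Let $s\geq g$.
\begin{enumerate}[(1)]
\item If $I$ satisfies $\SDB_1(s)$, then $\theta_n$ is onto for $n\leq s$.
\item If $I$ satisfies $\SDB_2(s)$, then $\theta_n$ is bijective for $n\leq s$. For every $s$-residual intersection $J=\fa:I$, the ring $R/J$ is then CM and $\omega_{R/J}\simeq(\Sigma/\gamma\Sigma)_{s-g+1}$.
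\end{enumerate}
In particular, if $R$ is Gorenstein and $H_0,\dots,H_{s-g}$ are CM, then \eqref{expected} holds for every $s$-residual intersection of $I$.
\end{Proposition}

\begin{proof}
Under $\SDB_1(s)$ we have $\Ext^n_R(Q^n,\omega)=0$ for $g\leq n\leq s$. So $\Omega_n=S_1\Omega_{n-1}$ for these $n$, by Lemma \ref{lspectral}. Under $\SDB_2(s)$ we also have $\Ext^{n-1}_R(Q^n,\omega)=0$ for $g<n\leq s$, and the same lemma gives $H_1(T;\Omega)_n=0$. The claims about $\theta_n$ follow from \eqref{cok} and \eqref{ker} by induction. The remaining claims follow from Theorem \ref{tmain} and Proposition \ref{psdb}(2).
\end{proof}

For the converse we need residual intersections with $\fa$ deep inside $I$. Parts (1) and (2) of the next lemma are a standard general position argument; compare \cite[Section 1]{U} and \cite[Proposition 4.1]{HN}.

\begin{Lemma}\label{lexist}
\begin{enumerate}[(1)]
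\item If $I$ has an $n$-residual intersection for each $g\leq n\leq s$, then $s\leq d$ and $I$ satisfies $G_s^-$.
\item Suppose that $s\leq d$ and that $I$ satisfies $G_s^-$. For all $g\leq n\leq s$ and $N\geq1$, there is an $n$-residual intersection $\fa:I$ with $\fa\subseteq\fm^NI$.
\item If $I$ satisfies $G_s^-$, then $\Omega^q_n=0$ for $q<0$ and $n\leq s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Clearly $s\leq d$. Let $\fp\supseteq I$ have height $h<s$. If $\fa:I$ is an $(h+1)$-residual intersection, then $I_\fp=\fa_\fp$ is generated by $h+1$ elements.

(2) We choose $a_1,a_2,\ldots\in\fm^NI$ so that $I_i=I/(a_1,\dots,a_i)$ satisfies
$$\mu((I_i)_\fp)\leq\max\{0,\,\Ht\fp+1-i\}\quad\text{whenever }\Ht\fp<s.$$
For $i=0$ this is $G_s^-$. Given $I_i$, call $\fp$ critical if $\Ht\fp<s$ and $\mu((I_i)_\fp)=\Ht\fp+1-i>0$. A critical prime is minimal over a Fitting ideal of $I_i$, so there are finitely many. None of them is $\fm$. It suffices to find $a_{i+1}\in\fm^NI$ that is a minimal generator of $(I_i)_\fp$ at every critical prime.

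List the critical primes $\fp_1,\fp_2,\dots$ by nonincreasing height. Suppose that $x\in\fm^NI$ works at $\fp_1,\dots,\fp_{l-1}$ but not at $\fp_l$. Choose $y\in\fm^NI$ that works at $\fp_l$, and $c\in\fp_1\cdots\fp_{l-1}\setminus\fp_l$. Then $x+cy$ works at $\fp_1,\dots,\fp_l$. This produces $a_{i+1}$. The module $I_n$ vanishes at all primes of height less than $n$, and it is nonzero by Nakayama's lemma.

(3) If $\Ht\fp<j\leq n$, then $\mu(I_\fp)\leq j$, so $H^j(\cA_n)_\fp=0$ by Lemma \ref{llocal}(2). Hence $\Ext^i_R(H^j(\cA_n),\omega)=0$ for $i<j$. Now apply the hyper-Ext spectral sequence.
\end{proof}

\begin{Theorem}\label{tiff}
Let $R$ be a CM local ring with canonical module $\omega$. Suppose that $I$ has an $n$-residual intersection for each $g\leq n\leq s$. The following are equivalent:
\begin{enumerate}[(i)]
\item for $g\leq n\leq s$ and every $n$-residual intersection $J=\fa:I$, the ring $R/J$ is CM and $\omega_{R/J}\simeq(\Sigma/\gamma\Sigma)_{n-g+1}$;
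\item $\depth\Sigma_j\geq d-g-j+2$ for $1\leq j\leq s-g+1$;
\item $I$ satisfies $\SDB_2(s)$.
\end{enumerate}
If $I$ satisfies $G_s$, then the following three conditions are also equivalent to one another:
\begin{enumerate}
\item[(i$'$)] for $g\leq n\leq s$ and every $n$-residual intersection $J=\fa:I$, the ring $R/J$ is CM and $\omega_{R/J}\simeq I^{n-g+1}\omega/\fa I^{n-g}\omega$;
\item[(ii$'$)] $\depth I^j\omega\geq d-g-j+2$ for $1\leq j\leq s-g+1$;
\item[(iii$'$)] $I$ satisfies $\SDB_1(s)$.
\end{enumerate}
\end{Theorem}

The isomorphisms in (i) and (i$'$) are not assumed to be natural. For Gorenstein $R$, the implication (ii$'$)$\Rightarrow$(i$'$) is \cite[Theorem 2.9]{U}.

\begin{proof}
Throughout the proof, $g\leq n\leq s$ and $j=n-g+1$. Thus $d-g-j+2=d-n+1$. By Lemma \ref{lexist}, the complex $W=\RHom_R(\cA_n,\omega)$ has no cohomology in negative degrees. By biduality and Lemma \ref{llocal}(2),
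\begin{equation}\label{W}
\Ext^i_R(W,\omega)\simeq H^i(\cA_n)=0\quad\text{for }i\geq n.
\end{equation}

(iii)$\Rightarrow$(i). This is Proposition \ref{ptheta}.

(i)$\Rightarrow$(ii). Corollary \ref{can} gives $\SDB(s)$. Hence $W\simeq\Omega_n$ by \eqref{positive}, and \eqref{W} says that $\depth\Omega_n\geq d-n+1$. Given $N\geq1$, use Lemma \ref{lexist} to choose an $n$-residual intersection $J=\fa:I$ with $\fa\subseteq\fm^NI$. We may take $\gamma\subseteq\fm^NF$. By Theorem \ref{tmain}(3) and (i),
$$\Omega_n/\fm^N\Omega_n\simeq\omega_{R/J}/\fm^N\omega_{R/J}\simeq\Sigma_j/\fm^N\Sigma_j.$$
Guralnick \cite{G} proved that two finitely generated modules over a Noetherian local ring are isomorphic if they are isomorphic modulo every power of the maximal ideal. So $\Sigma_j\simeq\Omega_n$, and (ii) follows.

(ii)$\Rightarrow$(iii). We assume $\SDB_2(n-1)$ and prove $\SDB_2(n)$. By Proposition \ref{ptheta}, the maps $\theta_m$ with $m<n$ are bijective. Since $W$ has no negative cohomology, there is a morphism $\Omega_n\to W$ in the derived category that induces the identity on $H^0$. Let $X$ be the cone of the composite
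$$\Sigma_j\xrightarrow{\ \theta_n\ }\Omega_n\to W.$$
Its cohomology is $\Ker\theta_n$ in degree $-1$, $\coker\theta_n$ in degree $0$, and $\Omega^q_n$ in degree $q>0$. Put $q_0=-1$ if $n>g$, and $q_0=0$ if $n=g$. Recall that $\theta_g$ is injective and that $\Omega^{-1}_n=0$. Then \eqref{cok}, \eqref{ker} and Lemma \ref{lspectral} give
\begin{equation}\label{X}
H^q(X)\simeq\Ext^{n+q}_R(Q^n,\omega)\ \text{ for }q\geq q_0,\qquad H^q(X)=0\ \text{ for }q<q_0.
\end{equation}
So it suffices to show that $X$ is exact.

By (ii), $\Ext^i_R(\Sigma_j,\omega)=0$ for $i\geq n$. Together with \eqref{W}, this gives $\Ext^i_R(X,\omega)=0$ for $i>n$. Suppose that $X$ is not exact. Let $\fp$ be a minimal prime of the support of its cohomology, let $h=\Ht\fp$, and choose $q$ with $H^q(X)_\fp\neq0$. The cohomology of $X_\fp$ has finite length, so
$$\Ext^{h-q}_R(X,\omega)_\fp\simeq\Ext^h_R(H^q(X),\omega)_\fp\neq0.$$
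Hence $h\leq n+q$. On the other hand, \eqref{X} gives $\Ext^{n+q}_R(Q^n,\omega)_\fp\neq0$ with $n+q\geq1$. Therefore $h\geq1$, and $n+q\leq h-\depth Q^n_\fp\leq h-1$ by \eqref{torsionless}. This is a contradiction.

Now assume $G_s$. By Lemma \ref{leta}(2), $\theta_n$ factors as $\Sigma_j\twoheadrightarrow I^j\omega\hookrightarrow\Omega_n$. Thus (iii$'$)$\Rightarrow$(i$'$) follows from Proposition \ref{ptheta}(1) and Theorem \ref{tmain}. The proof of (i$'$)$\Rightarrow$(ii$'$) is the one above, with $I^j\omega$ in place of $\Sigma_j$. For (ii$'$)$\Rightarrow$(iii$'$), assume $\SDB_1(n-1)$, so that $\theta_{n-1}$ is onto, and let $X$ be the cone of $I^j\omega\to W$. Then \eqref{X} holds with $q_0=0$. The same argument shows that $X$ is exact, and so $\depth Q^n\geq d-n+1$.
\end{proof}

The next example shows that the hypothesis $\SD_2$ in \cite{CNT} cannot be replaced by $\SD_1$. In particular, it disproves the conjecture that sliding depth implies \eqref{expected}. Other limitations of the formulas with symmetric powers are exhibited in \cite{EU}.

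\begin{Example}\label{epoints}
Let $R=\Bbbk[[x_1,\dots,x_4]]$ and $I=(x_ix_j:i<j)$. The ring $R/I$ is reduced of dimension one. So it is CM, $I$ satisfies $G_4$, and $g=3$, $r=6$.

Here $\SD_1$ requires only that $H^3(\ff)$ and $H^4(\ff)$ have positive depth. Now $H^n(\ff)$ embeds in the cokernel of $Q^{n-1}\hookrightarrow\Lambda^n$. We have $\depth Q^2\geq2$ because $2<g$, and $\depth Q^3\geq2$ by Proposition \ref{psdb}(2). Hence $I$ satisfies $\SD_1$.

Let $J=\fa:I$ be a $4$-residual intersection with $\fa\subseteq\fm I$, as provided by Lemma \ref{lexist}. By Theorem \ref{tiff}, or by Ulrich's theorem, $\omega_{R/J}\simeq I^2/\fa I$. This module is minimally generated by the $19$ monomials of degree $4$ whose exponents are at most $2$. But $\Sym^2(I/\fa)$ needs $\binom72=21$ generators.
\end{Example}

For ideals that are complete intersections in low codimension, the formula that replaces \eqref{expected} involves the symbolic powers $I^{(j)}$.

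\begin{Corollary}\label{csymbolic}
Let $R$ be Gorenstein and let $I$ be unmixed. Suppose that $I_\fp$ is a complete intersection for all primes $\fp\supseteq I$ of height at most $s$, and that $I$ satisfies $\SDB(s-1)$. Then for every $s$-residual intersection $J=\fa:I$,
$$\omega_{R/J}\simeq I^{(s-g+1)}/\fa I^{(s-g)}.$$
\end{Corollary}

\begin{proof}
Let $g\leq n\leq s$. By Lemma \ref{leta}(2), $\eta_n$ identifies $\Omega_n$ with an ideal whose associated primes are minimal primes of $I$. At such a prime $I$ is a complete intersection, hence SCM. So $\Omega_n$ agrees there with $I^{n-g+1}$, by Proposition \ref{ptheta}. Thus $\Omega_n=I^{(n-g+1)}$. Since also $\Omega_{g-1}=R$, Theorem \ref{tmain}(3) gives the formula.
\end{proof}

For instance, the ideal of the Veronese surface in $\mathbb{P}^5$ has sliding depth; see \cite[Section 1]{EU}. Its $5$-residual intersections, which occur in Chasles' problem of the five conics, therefore have canonical module $I^{(3)}/\fa I^{(2)}$.

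\section{Symmetric Powers of $I/\fa$}\label{ssym}

The symmetric powers of $I/\fa$ satisfy an analogue of Theorem \ref{tmain}(2).

\begin{Theorem}\label{tsym}
Let $R$ be a CM local ring and let $J=\fa:I$ be an $s$-residual intersection, where $I$ satisfies $G_s^-$ and $\SDB(s-1)$. Let $k\geq1$, and suppose that $\depth\Sym^l(I)\geq d-s+k-l$ for $1\leq l<k$. Then
$$H^j_\fm(\Sym^k(I/\fa))\simeq H^j_\fm(\Sym^k(I))\quad\text{for }j<d-s.$$
In particular, $\Sym^k(I/\fa)$ is CM if and only if $\depth\Sym^k(I)\geq d-s$.
\end{Theorem}

\begin{proof}
Take the strand of degree $k$ of the Koszul complex of $\gamma$ on $\Sym(I)$, and replace its term $\bigwedge^kG$ by the image of that term in $\bigwedge^{k-1}G\otimes I$. This gives a complex $L_\bullet$ with
\begin{equation}\label{L}
L_i={\textstyle\bigwedge^i}G\otimes\Sym^{k-i}(I)\quad(0\leq i<k),\qquad L_k=B_{k-1}(\ba)\simeq Q^{s-k}(\ba),
\end{equation}
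and $H_0(L_\bullet)=\Sym^k(I/\fa)$. Here $L_k=0$ if $k>s$. By Theorem \ref{tmain}, $\fa$ has sliding depth. So $\depth L_i\geq d-s+i$ for all $i\geq1$. By Lemma \ref{lacyclic}, the isomorphisms will follow once $L_\bullet$ is known to be acyclic at each prime $\fp$ of height $h<s$.

At such a prime $\fa_\fp=I_\fp$. We claim that the approximation complex $\mathcal{Z}_\bullet$ of this ideal is acyclic. This is a criterion of Herzog, Simis and Vasconcelos \cite{HSV}, and we recall the argument. Acyclicity does not depend on the generating set, so we may use $\mu=\mu(I_\fp)\leq h+1$ generators. Their $\mu$-th module of cycles is zero. By \eqref{minimal}, $\bar Q^n$ is a direct summand of $Q^n_\fp$. Hence, for $1\leq i<\mu$, the $i$-th module of cycles $\bar Z^{\mu-i}$ has depth at least $h-\mu+i+1\geq i$. The claim follows by induction on $h$ from the acyclicity lemma, applied to each graded strand.

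Now form $\mathcal{Z}_\bullet$ from the generators $\ba$. Its terms are $Z_i(\ba)_\fp\otimes S'(-i)$, where $S'=\Sym(G_\fp)$, and it resolves $\Sym(I_\fp)$. These terms have no higher $\Tor$ with $R_\fp=S'/S'_+$ over $S'$, and the differentials vanish modulo $S'_+$. Therefore $H_i(\gamma;\Sym(I))_\fp=\Tor_i^{S'}(\Sym(I_\fp),R_\fp)$ is concentrated in degree $i$. It follows that $H_i(L_\bullet)_\fp=0$ for $0<i<k$. Also $H_k(L_\bullet)=0$ by construction.

The last assertion holds because $\Sym^k(I/\fa)$ has support $V(J)$, which has dimension $d-s$.
\end{proof}

\begin{Corollary}\label{csym}
In the setting of Theorem \ref{tiff}, suppose that $R$ is Gorenstein and that conditions {\rm(i)--(iii)} hold. Let $J=\fa:I$ be an $s$-residual intersection and put $t=s-g$. Then:
\begin{enumerate}[(1)]
\item $\Sym^k(I/\fa)$ is CM of dimension $d-s$ for $1\leq k\leq t+1$;
\item $\Sym^{t+2}(I/\fa)$ is CM if and only if $\depth\Sym^{t+2}(I)\geq d-s$;
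\item $\Hom_{R/J}(\Sym^k(I/\fa),\omega_{R/J})\simeq\Sym^{t+1-k}(I/\fa)$ for $1\leq k\leq t$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Condition (ii) reads $\depth\Sym^l(I)\geq d-s+(t+2)-l$ for $1\leq l\leq t+1$. So Theorem \ref{tsym} applies for all $k\leq t+2$, and it gives (1) and (2).

Let $k\leq t$. The terms $L_i$ with $i<k$ of the acyclic complex \eqref{L} then have depth at least $d-s+i+2$. Dimension shifting gives
$$\Ext^s_R(\Sym^k(I/\fa),R)\simeq\Ext^{s-k}_R(Q^{s-k}(\ba),R).$$
The left side is $\Hom_{R/J}(\Sym^k(I/\fa),\omega_{R/J})$. The right side is $(\Omega/\gamma\Omega)_{s-k}$, by Proposition \ref{pacyclic} and Lemma \ref{lspectral}. By Proposition \ref{ptheta}, this is $\Sym^{t+1-k}(I/\fa)$.
\end{proof}

The duality in (3) was proved for SCM ideals in \cite{CNT}, and its analogue for ordinary powers under $G_s$ is in \cite{EU}. In those settings it is known to be given by multiplication. We do not prove that here.

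Condition (iii) of Theorem \ref{tiff} yields \eqref{expected} with no restriction on local numbers of generators. Our proof that (ii) implies (iii), however, uses $G_s^-$. This leaves one point open.

\begin{Question}
Let $R$ be Gorenstein, and suppose that $\depth\Sym^j(I)\geq d-g-j+2$ for $1\leq j\leq s-g+1$. Does \eqref{expected} hold for every $s$-residual intersection of $I$ even when $I$ fails $G_s^-$?
\end{Question}

\begin{thebibliography}{HVV}

\bibitem[AN]{AN} M. Artin and M. Nagata, \emph{Residual intersections in Cohen--Macaulay rings}, J. Math. Kyoto Univ. \textbf{12} (1972), 307--323.

\bibitem[BoH]{BoH} V. Bou\c{c}a and S. H. Hassanzadeh, \emph{Residual intersections are Koszul--Fitting ideals}, Compos. Math. \textbf{155} (2019), 2150--2179.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CEU]{CEU} M. Chardin, D. Eisenbud and B. Ulrich, \emph{Hilbert functions, residual intersections, and residually $S_2$ ideals}, Compositio Math. \textbf{125} (2001), 193--219.

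\bibitem[CNT]{CNT} M. Chardin, J. Na\'eliton and Q. H. Tran, \emph{Cohen--Macaulayness and canonical module of residual intersections}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1601--1630.

\bibitem[EHU]{EHU} D. Eisenbud, C. Huneke and B. Ulrich, \emph{Residual intersections and linear powers}, arXiv:2001.05089.

\bibitem[EU]{EU} D. Eisenbud and B. Ulrich, \emph{Duality and socle generators for residual intersections}, J. Reine Angew. Math. \textbf{756} (2019), 183--226; section numbers as in arXiv:1309.2050.

\bibitem[G]{G} R. M. Guralnick, \emph{Lifting homomorphisms of modules}, Illinois J. Math. \textbf{29} (1985), 153--156.

\bibitem[Ha]{Ha} S. H. Hassanzadeh, \emph{Cohen--Macaulay residual intersections and their Castelnuovo--Mumford regularity}, Trans. Amer. Math. Soc. \textbf{364} (2012), 6371--6394.

\bibitem[HN]{HN} S. H. Hassanzadeh and J. Na\'eliton, \emph{Residual intersections and the annihilator of Koszul homologies}, Algebra Number Theory \textbf{10} (2016), 737--770; arXiv:1405.4586.

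\bibitem[HSV]{HSV} J. Herzog, A. Simis and W. V. Vasconcelos, \emph{Koszul homology and blowing-up rings}, in: Commutative algebra (Trento, 1981), Lecture Notes in Pure and Appl. Math. \textbf{84}, Dekker, 1983, 79--169.

\bibitem[HVV]{HVV} J. Herzog, W. V. Vasconcelos and R. Villarreal, \emph{Ideals with sliding depth}, Nagoya Math. J. \textbf{99} (1985), 159--172.

\bibitem[Hu]{Hu} C. Huneke, \emph{Strongly Cohen--Macaulay schemes and residual intersections}, Trans. Amer. Math. Soc. \textbf{277} (1983), 739--763.

\bibitem[HU]{HU} C. Huneke and B. Ulrich, \emph{Residual intersections}, J. Reine Angew. Math. \textbf{390} (1988), 1--20.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem[Sch]{Sch} P. Schenzel, \emph{Notes on liaison and duality}, J. Math. Kyoto Univ. \textbf{22} (1982), 485--498.

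\bibitem[U]{U} B. Ulrich, \emph{Artin--Nagata properties and reductions of ideals}, Contemp. Math. \textbf{159} (1994), 373--400.

\end{thebibliography}
\end{document}
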